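# Ohba's conjecture for hypergraphs, and a sharp extension for graphs with large colour classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noel, Reed and Wu proved that every graph on at most $2\chi+1$ vertices satisfies $\chi_\ell=\chi$. We prove that every $r$-uniform hypergraph on at most $r\chi+r-1$ vertices satisfies $\chi_\ell=\chi$, as conjectured by Wang and Qian. This also settles the corresponding conjectures for improper colouring and vertex arboricity. For graphs whose non-singleton colour classes all have at least $m\ge1000$ vertices, we raise the bound $2\chi+1$ to $2\chi+m-2$. Both bounds are sharp.

## 1. Introduction

A colouring of a hypergraph is *proper* if no edge is monochromatic. A hypergraph is *$k$-choosable* if it has a proper colouring from every assignment of lists of size $k$, and $\chi_\ell$ is the least such $k$.

### Previous results

Noel, Reed and Wu [5] proved Ohba's conjecture that a graph with $n\le2\chi+1$ vertices has $\chi_\ell=\chi$. Noel, West, Wu and Zhu [6] extended this to
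$$\chi_\ell\le\max\{\chi,\lceil(n+\chi-1)/3\rceil\}.$$
Zhu and Zhu [10] determined the exceptions to $\chi_\ell=\chi$ when $n=2\chi+2$.

Wang and Qian [8] conjectured that an $r$-uniform hypergraph with $n\le r\chi+r-1$ has $\chi_\ell=\chi$. They proved this for $n\le(r-\frac12)\chi+\frac r2-1$ and for two special families. They also gave counterexamples with $n=r\chi+r$ for every $r$.

Their conjecture implies a conjecture of Yan et al. on $d$-improper colourings, in which each colour class induces maximum degree at most $d$ (see [8, Section 2]). Zhen and Wu [9] conjectured that the vertex arboricity $\mathrm{va}$ of a graph equals its list version when $n\le3\,\mathrm{va}$. That conjecture is recorded as open in [2].

### New results

**Theorem 1.** *Let $r\ge2$, and let $H$ be a hypergraph whose edges all have at least $r$ vertices. If $|V(H)|\le r\chi(H)+r-1$, then $\chi_\ell(H)=\chi(H)$.*

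The case $r=2$ follows from [5], and we prove all cases $r\ge3$. Taking as edges the vertex sets of the stars $K_{1,d+1}$ of a graph, or of its cycles, settles the other two conjectures.

**Corollary 2.** *Let $G$ be a graph on $n$ vertices, and let $\chi^d$ denote the $d$-improper chromatic number.*

1. *If $n\le(d+2)\chi^d(G)+d+1$, then $\chi^d_\ell(G)=\chi^d(G)$.*
2. *If $n\le3\,\mathrm{va}(G)+2$, then $\mathrm{va}_\ell(G)=\mathrm{va}(G)$.*

Our second theorem concerns ordinary graph colouring, and applies to graphs with up to $3k-2$ vertices.

**Theorem 3.** *Let $m\ge1000$. Suppose that a graph $G$ has a proper $k$-colouring in which each class has either one vertex or at least $m$ vertices. If $|V(G)|\le2k+m-2$, then $G$ is $k$-choosable. Whenever $m-1$ divides $k$, this fails for $2k+m-1$ vertices.*

At $2k+m-2$ vertices, the bound of [6] gives only $k+\lceil(m-3)/3\rceil$. We have not optimised the constant $1000$.

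The *Ohba number* of $G$ is the least $s$ such that the join $G\vee K_s$ has $\chi_\ell=\chi$. Noel asked for the Ohba numbers of complete bipartite graphs (see [1]). Cano et al. [1] determined them when one side has two vertices. For $K_{m,m}$, the theorem of [5] gives the upper bound $2m-5$.

**Corollary 4.** *For $m\ge1000$ and $b\ge2$, the complete $b$-partite graph with parts of size $m$ has Ohba number $(m-2)(b-1)$. In particular, $K_{m,m}$ has Ohba number $m-2$.*

As in [5], we set aside $k$ frequent colours, use the other colours greedily, and repair the result with Hall's theorem. We choose the $k$ colours by their frequency on the smallest parts, which allows the repair to be done by a direct count.

## 2. Preliminaries

Fix $q\ge1$ and a set $V$ of $n$ vertices, partitioned into $k$ *parts*. Each vertex $v$ has a list $L(v)$ of exactly $k$ colours. We write $L(X)=\bigcup_{v\in X}L(v)$, and say that $v$ *misses* $c$ if $c\notin L(v)$.

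A colouring from the lists is *legal* if each colour class has at most $q$ vertices or lies in one part. By Hall's theorem [3], there is a colouring using each colour at most $q$ times unless some set $S$ has $|S|>q|L(S)|$.

The first lemma is standard [4, 7, 8].

**Lemma 5.** *If some list assignment has no legal colouring, then there is such an assignment with $q|L(V)|<n$.*

*Proof.* Take a maximal set $X$ with $|X|>q|L(X)|$. By maximality and Hall's theorem, $V\setminus X$ can be coloured with colours outside $L(X)$, each used at most $q$ times. Hence $X$ has no legal colouring. Replace the lists outside $X$ by $k$-subsets of $L(X)$. ∎

Let $W$ be the union of the parts of size $q$. Let $F$ consist of $k$ colours of $L(V)$ that occur most often in the lists of $W$, with ties broken arbitrarily. Put $Z=L(V)\setminus F$ and $j=|Z|$. Each vertex $v$ misses exactly $|L(v)\cap Z|$ colours of $F$.

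**Lemma 6.** *Suppose that some $d\ge1$ colours of $F$ are missed by all vertices of $S$. Then each list on $S$ contains at least $d$ colours of $Z$, and every $S'\subseteq S\cap W$ satisfies*
$$d|S'|\le|L(S')\cap Z|\cdot|W\setminus S|.$$

*Proof.* The first statement is immediate. Some colour of $F$ occurs in at most $|W\setminus S|$ lists of $W$, so the same holds for every colour of $Z$. Now count the pairs $(v,z)$ with $v\in S'$ and $z\in L(v)\cap Z$. ∎

## 3. Proof of Theorem 1

Let $r\ge3$ and $q=r-1$. Take the classes of a proper $k$-colouring of $H$ as the parts. Every legal colouring is then proper. It therefore suffices to show that a legal colouring exists whenever $n\le rk+q$.

### 3.1. A minimal counterexample

Take a counterexample with $k$ minimal, so $k\ge2$. By adding vertices, assume $n=rk+q$. If a part has fewer than $q$ vertices, move into it a vertex from a part with more than $q$ vertices. This creates no new legal colouring, so we may assume that every part has at least $q$ vertices. Choose $L$ by Lemma 5.

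Call a part *large* if it has at least $r$ vertices, an *$r$-part* if it has exactly $r$, and *long* if it has more than $r$. Let there be $b$ large parts, and put $s=k-b$. Thus $|W|=qs$.

**(A)** *Every colour is missed by some vertex of every large part.*

Otherwise, use that colour on the whole part and apply the minimality of $k$.

**(B)** *We have $\sum_{P\text{ large}}(|P|-r)=s+q$. In particular, there are at most $s+q$ long parts.*

This follows from $n=rk+q$.

**(C)** *We have $j\ge2$ and $k=q(j-1)+\gamma$, where $\gamma:=n-q(k+j)\ge1$. Hence $k\ge q+\gamma$ and $k>j$.*

Only $j\ge2$ needs proof, and (A) excludes $j=0$. Suppose $j=1$, and assign distinct colours to the parts uniformly at random. The expected number of vertices that miss the colour of their part is $n/(k+1)<r$. So for some assignment there are at most $q$ such vertices. They all have the one unassigned colour in their lists, and we obtain a legal colouring.

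**(D)** *If there is an $r$-part $P$, then $\gamma\le q$ and every colour belongs to $L(P)$.*

By (A), $rj\ge k+j$, which gives $\gamma\le q$. If all of $P$ missed some colour, then $rj\ge k+j+q$, which gives $\gamma\le0$.

For $X\subseteq V$, let $\mu_z(X)$ be the number of lists on $X$ that contain $z$. Put
$$D(X)=\sum_{z\in Z}\mu_z(X)=\bigl|\{(v,c)\in X\times F:\ v\text{ misses }c\}\bigr|.$$
At least $k-D(X)$ colours of $F$ are common to all lists on $X$. Call a colour of $F$ *nearly common* to $X$ if exactly one vertex of $X$ misses it. From (A) we get:

**(E)** *A large part $P$ has $D(P)\ge k$, and has at least $2k-D(P)$ nearly common colours.*

### 3.2. Schemes

A colour class is *big* if it has at least $r$ vertices. A *scheme* is a legal partial colouring in which $W$ is uncoloured and every used colour of $F$ has a big class. For a scheme, define:

- $\varphi$, the number of used colours of $F$;
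- $\sigma$, the sum of $|K|-q$ over the big classes $K$;
- $\eta$, the sum of $q-|K_z|$ over those $z\in Z$ whose class $K_z$, possibly empty, is not big;
- $\omega$, the number of uncoloured vertices minus $q(k-\varphi)$.

There are $q(\varphi+j)+\sigma-\eta$ coloured vertices, so
$$\omega=\gamma-\sigma+\eta.\tag{1}$$

The *greedy scheme* is built as follows. Choose an unused $z\in Z$ and a part whose set $R$ of uncoloured vertices maximises $\mu_z(R)$. If this maximum is at least $r$, give $z$ to those $\mu_z(R)$ vertices and repeat. Otherwise stop.

Let $p$ be the number of classes of the greedy scheme, and let $\sigma_0$ be its value of $\sigma$. Call a large part *plain* if it contains none of these classes. The greedy rule gives
$$\sum_{z\in Z'}\mu_z(P)\le q|Z'|+\sigma_0\qquad\text{for plain }P\text{ and }Z'\subseteq Z.\tag{2}$$

**Proposition 7.** *There is a scheme with $\omega\le0$ and $\sigma\ge\sigma_0$ in which every large part without a big class is plain.*

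The following construction will be used several times.

**Lemma 8.** *Suppose that $\sigma_0<\gamma\le q$, that there are at most $q$ long parts, and that they can be assigned distinct nearly common colours. Then Proposition 7 holds.*

*Proof.* Use these colours. The remaining vertex of each long part has a colour of $Z$ in its list, and we give it such a colour. No colour of $Z$ is used more than $q$ times. By (B), $\sigma=s+q\ge\gamma$, and by (A) all $r$-parts are plain.

Using (D), colour one vertex of each $r$-part in turn with a colour of $Z$ used fewer than $q$ times. If all $r$-parts are treated, then $\omega=0$. Otherwise $\eta=0$, and $\omega\le0$ by (1). ∎

### 3.3. Proof of Proposition 7

Any extension of the greedy scheme with $\omega\le0$ suffices. Let $a$ be the maximum of $\mu_z(P)$ over all $z\in Z$ and large parts $P$.

#### Case 1: $a\le q$

Here the greedy scheme is empty. For a large part $P$ we have $k\le D(P)\le qj$. Hence $\gamma\le q$, and $P$ has at least $2k-qj=k-q+\gamma>\gamma$ nearly common colours. If there are fewer than $\gamma$ long parts, apply Lemma 8.

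Otherwise, use distinct nearly common colours on $\gamma$ long parts, so that $\sigma\ge\gamma$. Colour their $\gamma$ remaining vertices from $Z$. Let $\beta=b-\gamma$ be the number of other large parts. Using augmenting paths, colour as many vertices of these parts as possible from $Z$, with each colour used at most $q$ times. If $\eta=0$, we are done by (1).

If $\eta>0$, consider the alternating paths starting at a colour used fewer than $q$ times. They reach a set $T\subseteq Z$, of size $t\ge1$. Among the vertices of large parts outside the big classes, all those whose lists meet $T$ are coloured from $T$, and there are fewer than $qt$ of them.

For each of the $\beta$ other large parts $P$, let $h_P$ be the number of its lists that meet $T$. Then $k\le D(P)\le q(j-t)+th_P$. Therefore
$$th_P\ge q(t-1)+\gamma,\qquad\sum_Ph_P<qt.\tag{3}$$

Suppose $t\ge2$. Since $(q(t-1)+1)^2>qt^2$, (3) gives $\beta\le q(t-1)$. The uncoloured vertices of each of these parts have at least $k-q(j-t)\ge\gamma+\beta$ common colours in $F$. So each part with at least $r$ uncoloured vertices can be completed with its own unused colour of $F$. Then $\omega\le0$.

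Suppose $t=1$. Now (3) gives $\beta\gamma\le q-1$ and $h_P\le q-\beta$. Hence $b=\beta+\gamma\le q$ and $D(P)\le k-\gamma+q-\beta$. By (E), each of the $\beta$ parts has more than $b$ nearly common colours, and Lemma 8 applies.

#### Case 2: $a\ge r$

Let the first greedy class have colour $z_1$ and lie in the part $Q$. It has $a$ vertices. Call a part *active* if it has at least $r$ uncoloured vertices.

Extend the greedy scheme using the unused colours of $Z$, each at most $q$ times. Choose the extension, in order of priority, to

1. maximise the number of coloured vertices;
2. minimise the number of wholly uncoloured $r$-parts;
3. minimise the number of active parts.

We may assume $\omega>0$.

**Case 2a: some $r$-part is wholly uncoloured.**

By (D) and rule 1, $\eta=0$. By (D) and rule 2, all newly coloured vertices lie in $r$-parts. Thus plain long parts are wholly uncoloured, $\omega=\gamma-\sigma_0$, and $p\le\sigma_0<\gamma\le q$. By (2), a plain part has $D(P)<k+q$, so it has more than $k-q\ge\gamma$ nearly common colours.

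If there are at least $\gamma$ long parts, then at least $\gamma-p\ge\omega$ of them are plain. Using distinct nearly common colours on $\omega$ of them finishes the proof.

Suppose there are fewer than $\gamma$ long parts. We have $a\le q+\sigma_0-(p-1)\le q+\gamma-p$. So every large part has at least
$$2k-aj\ge(q-\gamma)(j-2)+pj\ge p$$
nearly common colours. Assign distinct nearly common colours first to the at most $p$ long parts that are not plain, and then to the plain ones. Lemma 8 applies.

**Case 2b: every $r$-part has a coloured vertex.**

Now every active part is long. If the scheme cannot be extended to reach $\omega\le0$, we will recolour $Q$ and move $z_1$ to an active part.

*Step 1: reserve a colour for $Q$.* We have $D(Q)\le aj$, and
$$k(a-q+1)-aj=(a-r)(k-j)+(q-1)(j-2)+2(\gamma-1)\ge0.$$
So we can choose $c^*\in F$ missed by at most $a-q$ vertices of $Q$, except in one situation. In this *exceptional case*, $a=r$, $\gamma=1$, $Z=\{z_1,z_2\}$, $\mu_{z_2}(Q)=r$, and each colour of $F$ is missed by exactly two vertices of $Q$. We then choose $w\in Q$ with $z_2\in L(w)$, and take $c^*\in F\setminus L(w)$.

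*Step 2: complete parts where possible.* As long as the uncoloured vertices of an active part share an unused colour of $F\setminus\{c^*\}$, give it to all of them. We may assume that $\omega>0$ at the end. Let $A$ be the number of vertices coloured from $Z$. Each completion lowers $\omega$, so
$$\omega\le k+q-A-\varphi.\tag{4}$$

Let $P_1,\dots,P_\beta$ be the parts still active, with uncoloured sets $R_1,\dots,R_\beta$. For any other part $P$, put $\Delta_P=0$ if $P$ was completed in this step. Otherwise let $\Delta_P$ be $q$ minus its number of uncoloured vertices. With $\Delta=\sum_P\Delta_P\ge0$, we have
$$\omega=\sum_{i=1}^\beta(|R_i|-q)-\Delta.\tag{5}$$
In particular $\beta\ge1$.

By the greedy rule and rule 1, every term of
$$A-D(R_i)=\sum_{z\in Z}\bigl(|K_z|-\mu_z(R_i)\bigr)\tag{6}$$
is nonnegative, and $\mu_z(R_i)=0$ whenever $|K_z|<q$. Also $D(R_i)\ge k-\varphi-1$, because $P_i$ was not completed. If $P_i$ contained a greedy class, its term in (6) would be at least $r$, and (4) would give $\omega\le0$. So every $P_i$ is plain, and in particular $P_i\ne Q$.

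Number the parts so that $|R_1|=r$ if possible. Let $\pi$ be the number of $i\ge2$ with $|R_i|=r$, and put $\delta=a-\mu_{z_1}(R_1)$. We claim that
$$\omega\le q-\delta-\pi.\tag{7}$$
Let $\tau=1$ if $P_1$ has a coloured vertex, and $\tau=0$ otherwise. For $i=1$, the sum (6) has the following separate contributions.

- The colour $z_1$ contributes $\delta$.
- Each part counted by $\pi$ is long, so it has a vertex $v$ coloured with a non-greedy colour $z\in Z$. This $z$ is not in $L(R_1)$, since otherwise moving it from $v$ to a vertex of $R_1$ would contradict rule 3. Hence each vertex of $K_z$, including $v$, contributes 1.
- A coloured vertex of $P_1$, with colour $z$, contributes a further 1. This is clear if $z\notin L(R_1)$. Otherwise $|K_z|=q$ and $\mu_z(R_1)\le\mu_z(P_1)-1\le q-1$.

Thus $A\ge D(R_1)+\delta+\pi+\tau$. Moreover $D(R_1)\ge k-\varphi-\tau$, where we use (E) if $\tau=0$. Now (4) gives (7).

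*Step 3: arrange, without colouring any vertex of $R_1$, that*
$$1\le\omega\le q-\delta-\Delta_Q\qquad\text{and}\qquad\Delta_Q\le\beta-1.\tag{8}$$
This already holds if $\Delta_Q=0$. Suppose $\Delta_Q>0$, so that $Q$ was not completed in Step 2.

We first show that each $R_i$ has at least $\omega$ unused nearly common colours other than $c^*$. Let $D'$ count the pairs $(v,c)$ in which $v\in R_i$ misses an unused $c\in F\setminus\{c^*\}$. The number of colours in question is at least $2(k-\varphi-1)-D'$.

- If $A>2q$, then $D'\le A$ and (4) make this at least $A-2q+2\omega-2\ge\omega$.
- If $A\le2q$, then $|K_z|<q$ for $z\ne z_1$, so $D(R_i)\le a$. By (A), each of the $\varphi$ completed parts has a vertex coloured from $Z$, so $a\le A-\varphi$. Either $P_i$ has a further coloured vertex, or $R_i=P_i$ has a vertex missing $c^*$. In both cases $D'\le A-\varphi-1$. By (4), the number of colours is at least $k-q+\omega-1\ge\omega$.

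Now use distinct such colours on the sets $R_i$ with $|R_i|>r$, treating $R_1$ last. Each use lowers $\omega$ by $|R_i|-r\ge1$, so we do not run out of colours while $\omega>0$. If we reach $\omega\le0$, we are done.

Otherwise (5) gives $\beta-\Delta>0$, so $\Delta_Q\le\beta-1$. Undo the step on $R_1$, if there was one. The other $\beta-1-\pi$ steps remain, and (7) yields (8).

*Step 4: exchange.* Uncolour $Q$, and give $c^*$ to every vertex of $Q$ whose list contains it. Give $z_1$ to the $a-\delta$ vertices of $R_1$ whose lists contain it. In the exceptional case, also give $z_2$ to $w$. This is legal, because before the exchange $\omega>0$ and $\sigma\ge1=\gamma$, so (1) gives $|K_{z_2}|<q$.

We check that the class of $c^*$ is big. Outside the exceptional case, this follows from $|Q|\ge a+1$, which holds by (A). In the exceptional case $k=q+1$, so by (B) there are at most $q$ long parts. Hence $\beta\le q-1$ and $\Delta_Q\le q-2$. Thus $|Q|\ge a+q-\Delta_Q\ge r+2$, as needed.

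At most $a-q$ vertices of $Q$ are now uncoloured. By (8), the new value of $\omega$ is at most
$$\omega+\Delta_Q+(a-q)-(a-\delta)\le0.$$

The greedy classes in $Q$ covered at most $|Q|-(q-\Delta_Q)$ vertices, so they contributed at most $|Q|-2q+\Delta_Q$ to $\sigma_0$. By (8), the new classes of $c^*$ and $z_1$ contribute at least
$$(|Q|-a-1)+(a-\delta-q)\ge|Q|-2q+\Delta_Q$$
to $\sigma$. The greedy classes outside $Q$ are unchanged. This proves Proposition 7. ∎

### 3.4. From a scheme to a colouring

Take a scheme as in Proposition 7, choosing the greedy scheme itself if it has $\omega\le0$. Apply the following operations for as long as possible.

- **(a)** Add to a big class a vertex of the same part that has this colour in its list and lies in no big class.
- **(b)** Give an unused colour of $F$ to $r$ uncoloured vertices of one part whose lists contain it.

Both operations increase $\sigma$ and preserve the properties in Proposition 7.

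Let there be $\ell$ big classes, and let $X$ be the set of vertices outside them. Call a colour *available* if it is not the colour of a big class. There is no legal colouring of $V$, so Hall's theorem gives a set $S\subseteq X$ with
$$|S|>q|Y|,$$
where $Y$ is the set of available colours in $L(S)$. Define
$$x=|W\setminus S|,\qquad d=k-\varphi-|Y\cap F|,\qquad e=|Y|-(k-\ell)\ge0.$$
Exactly $k+e$ colours are in $Y$ or unavailable, and $k-d$ of them lie in $F$. Hence
$$|L(S)\cap Z|\le d+e\le j.\tag{9}$$

The scheme colours at most $q|Y\cap Z|$ vertices of $S$. Since $\omega\le0$, it leaves at most $q(k-\varphi)-x$ of them uncoloured. So $|S|\le q|Y|+qd-x$, and therefore $x<qd$.

In particular $d\ge1$. Fix one of the $d$ available colours $c\in F\setminus L(S)$. Lemma 6 gives
$$d(qs-x)\le(d+e)x.$$
Together with $x<qd$, this implies $s<2d+e$. Consequently
$$x\ge\frac{qs}{j+1},\qquad 2x\ge qs-\frac{qes}{2d+e}\ge q(s-e),\tag{10}$$
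and the last inequality is strict if $e\ge1$.

**Claim.** *No large part is contained in $S$.*

*Proof.* Suppose $P\subseteq S$ is large. It contains no big class, so it is plain. All its vertices miss $c$, so it is long by (D). By (A), (2) and (9),
$$k-d+d|P|\le D(P)\le q(d+e)+\sigma_0.$$
Since $|X|=n-\sigma-q\ell$, we also have $|X\setminus S|<k+q-\sigma-qe$. Combining these gives
$$|X\setminus S|+d(|P|-r)+(\sigma-\sigma_0)\le q-1.\tag{11}$$

Suppose $j\ge3$, and let $\rho$ be the number of $r$-parts. By (A) and (D), each $r$-part meets $X\setminus S$. So (10) and (11) give
$$\rho+\frac{qs}{j+1}\le q-2.$$
By (B), $k\le2s+\rho+q$. Hence
$$q(j-2)+1\le2s+\rho\le(q-2)\max\Bigl\{1,\frac{2(j+1)}q\Bigr\}.$$
The maximum cannot be 1. Rearranging gives $q(j-2)+4(j+1)/q\le2j+1$. But by the AM–GM inequality, the left side is at least
$$4\sqrt{(j-2)(j+1)}\ge4(j-1)>2j+1.$$

Suppose $j=2$. Each vertex of $P$ misses $c$ and exactly one other colour. By (A), each of the $k+1$ other colours is missed by some vertex of $P$. Thus $\mu_z(P)\ge k\ge r$ for both $z\in Z$. Since $P$ is plain, the greedy scheme has two classes of size at least $k$, and so has $\omega\le k+q-2k<0$.

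Our scheme was therefore obtained from the greedy scheme by (a) and (b). Hence $P$ is wholly uncoloured and $\varphi\le\sigma-\sigma_0$. Since (b) no longer applies, each of the $k-\varphi-1$ unused colours of $F\setminus\{c\}$ is missed by at least two vertices of $P$. Thus $|P|\ge2k-\varphi$. But (11) gives $|P|+\varphi\le2q<2k$. ∎

For a large part $P$ containing $\ell_P$ big classes, put
$$\varepsilon_P=|P\setminus S|-q\ell_P-1.$$
Then $\varepsilon_P\ge0$. For $\ell_P=0$ this is the Claim, and otherwise it follows from $|P\setminus S|\ge r\ell_P$.

Sum over the large parts, using $\sum_P|P\setminus S|=n-|S|-x$ and $|S|>q(k-\ell+e)$. We obtain
$$x+qe+\sum_P\varepsilon_P<s+q.\tag{12}$$

If $e\ge1$, then (12) gives $0\le x\le s-1-q(e-1)\le s-e$. But (10) gives $2x>q(s-e)\ge2(s-e)$, a contradiction.

Hence $e=0$. Every vertex of $S$ then has the same list, consisting of $Y$ and all unavailable colours. We show that $\varepsilon_P\ge1$ for every large part $P$.

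- If $\ell_P\ge1$, then $P\cap S=\emptyset$, since (a) no longer applies. So $\varepsilon_P=(|P|-r\ell_P)+(\ell_P-1)$, which is positive by (A).
- If $\ell_P=0$, then by (A) each of the $k$ colours of the common list is missed by a vertex of $P\setminus S$. A vertex misses only $j<k$ colours, so $|P\setminus S|\ge2$.

If $b=1$, the large part has $k+2q\ge3q+1$ vertices, and it contains a big class by (1). The formula above then gives $\varepsilon_P\ge2$. So in all cases (10) and (12) give
$$\frac{qs}2\le x<s+q-\max\{b,2\}.$$
Since $q\ge2$, this forces $b<q$, and so $s=k-b\ge2$. But then $qs/2\ge s+q-2$, a contradiction. Theorem 1 is proved. ∎

## 4. Proof of Theorem 3 and Corollary 4

We may assume that $G$ is complete $k$-partite, with $b$ parts of size at least $m$ and $s=k-b$ singleton parts. If $b\le1$, colour greedily, starting with the singletons.

So let $b\ge2$, and put $t=m-2$. From $mb+s\le n\le2k+t$ we get $s\ge(b-1)t\ge t$. Hence
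$$k\ge m\ge1000,\qquad n-k<2k,\qquad b\le\frac{n-k}{m-1}<\frac{k}{499}.$$

Suppose that $G$ is not $k$-choosable. Apply Section 2 with $q=1$, choosing $L$ by Lemma 5. Then $W$ is the set of singletons and $j<2k$.

We colour $G-W$ in steps, always with previously unused colours. Each part receives at most one colour of $F$. We use the following notation.

- $\varphi\le b$ is the number of used colours of $F$.
- $\omega$ is the number of uncoloured vertices minus $(k-\varphi)$.
- A *remainder* is the set of uncoloured vertices of a part, provided it has at least two elements.
- $B(X)$ is the number of pairs $(v,z)$ with $v\in X$ and $z$ a used colour in $L(v)\cap Z$.
- $a$ is the maximum of $\mu_z(R)$ over unused $z\in Z$ and remainders $R$, or 0 if there are none.

We maintain the invariant
$$B(R)+\omega\le k-\varphi+\min\{t,|R|-2\}\qquad\text{for every remainder }R,\tag{13}$$
which holds initially. As long as each used colour of $F$ lies in a completely coloured part, we also have $\omega\le\sum_R(|R|-1)$.

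A *greedy step* takes $z$ and $R$ attaining $a$, and gives $z$ to those $a$ vertices. It lowers $\omega$ by $a$. It does not increase $B(R)$, and it increases $B$ on any other remainder by at most $a$. So it preserves (13).

### The first stage

While $\omega>0$ and $a\ge5$, make greedy steps.

Then, while $\omega>t+k/2$, do the following. Choose a remainder $R$ with $|R|-1\ge\omega/b>80$. Let $R_0$ be the set of its vertices whose lists contain no unused colour of $Z$. By (13), the number of unused colours of $F$ common to $R_0$ is at least
$$k-\varphi-B(R_0)>k/2+B(R\setminus R_0).$$
Counted with multiplicity, the vertices of $R\setminus R_0$ miss at most $B(R\setminus R_0)+4j$ colours of $F$. Since $j<2k$, one of these common colours is missed by at most 16 vertices of $R$. Use it on the rest of $R$, and colour those vertices with unused colours of $Z$, allowing repetitions.

This step uses at most 16 colours of $Z$. It lowers $\omega$ by more than 80, raises $\varphi$ by 1, and raises $B$ on other remainders by at most 64. So it preserves (13).

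Every step so far lowers $\omega$ by at least 5 per colour of $Z$ used. Hence the number $p$ of colours of $Z$ used in the first stage satisfies
$$p\le2k/5+16.$$

Let $M$ be a maximal matching between $W$ and the unused colours of $Z$, where a vertex may be matched to any colour in its list.

### Case 1: $|M|\ge20b$

If $\omega>0$, then $a\le4$. So each remainder $R$ misses at most $B(R)+4j<10k$ colours of $F$, counted with multiplicity. At least $k-b>10k/11$ colours of $F$ are always unused. We can therefore colour all but at most 10 vertices of each remainder with its own colour of $F$. Thus we may assume $\omega\le10b$; the invariant is not needed further in this case.

By Hall's theorem, there is a set $S$ of uncoloured vertices with $|S|>|Y|$, where $Y$ is the set of unused colours in $L(S)$. Put
$$x=|W\setminus S|,\qquad\zeta=|Y\cap Z|,\qquad d=k-\varphi-|Y\cap F|.$$
From $|Y|<|S|\le k-\varphi+10b-x$ we get $x+\zeta<d+10b$. The matching gives $x+\zeta\ge20b$. Hence $d>10b$ and $x<2d$.

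By Lemma 6, $p+\zeta\ge d$ and
$$s-x\le\frac{(p+\zeta)x}{d}\le x+2(p+\zeta-d).$$
Therefore $s<2p+20b\le0.8k+32+20b<k-b$, a contradiction.

### Case 2: $|M|<20b$

Let $W'$ be the set of unmatched singletons, and put $Z^*=L(W')\cap Z$. By the maximality of $M$, $|Z^*|<p+20b$. Hence
$$|W'|>k-21b>2|Z^*|.\tag{14}$$

Continue colouring as follows until $\omega\le0$.

- If $a\ge1$, make a greedy step.
- If $a=0$ and some remainder has a common unused colour of $F$, use it on the whole remainder. This preserves (13).
- Otherwise take any remainder $R$. It misses exactly $B(R)\ge k-\varphi$ colours of $F$, counted with multiplicity. By (13), $\omega\le|R|-2$ and $B(R)<k-\varphi+t\le2(k-\varphi)$. So some unused colour of $F$ is missed by exactly one vertex of $R$. Using it gives $\omega\le0$.

Call a colour *provisional* if it was used in a greedy step with $a=1$. At most $0.86k$ other colours of $Z$ were used. This is clear if the first stage ended with $\omega\le0$. If it ended with $\omega=\omega_1>0$, then $\omega_1<1.5k$, and the number is at most
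$$\frac{2k-\omega_1}{5}+\frac{\omega_1+1}{2}\le0.86k.$$

Call a colour *available* if it is unused or provisional. Every list has at least $0.14k-b>0.137k$ available colours. Apply Hall's theorem to the vertices that are uncoloured or provisionally coloured. It gives a set $S$ of them with
$$|S|>|Y|>0.137k,$$
where $Y$ is the set of available colours in $L(S)$.

At most $|Y\cap Z|$ vertices of $S$ are coloured, so more than $|Y\cap F|$ are uncoloured. Since $\omega\le0$, it follows that
$$x:=|W\setminus S|<d:=k-\varphi-|Y\cap F|.$$
If $S$ meets $W'$, then Lemma 6 gives $d\le|Z^*|$ and $|S\cap W'|<|Z^*|$. Hence $|W'|<|Z^*|+x<2|Z^*|$, contrary to (14).

So $S\cap W'=\emptyset$, and $S$ has fewer than $21b<0.043k$ uncoloured vertices. This has two consequences. First, provisional colours exist, so no available colour of $Z$ lies in the lists of two vertices of $S$ in the same part. Second, $|Y\cap F|<0.043k$, so every vertex of $S$ has more than $0.09k$ available colours of $Z$.

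Since $j<2k$, the set $S$ has at most 22 vertices in any part. Thus $|S|\le22b+20b<0.09k$, a contradiction. Hence $G$ is $k$-choosable.

### Sharpness and Corollary 4

We use a standard construction (compare [6]). Let $k=(m-1)(b-1)$, and take $b$ parts of size $m$ and $k-b$ singletons. This graph has $2k+m-1$ vertices.

Split $k+b-1$ colours into $m$ blocks of size $b-1$. In each part of size $m$, let the $i$th list omit exactly the $i$th block. Give the singletons arbitrary $k$-subsets of these colours. Every part of size $m$ needs at least two colours, so a proper colouring would need $k+b$ colours. This completes the proof of Theorem 3. ∎

For Corollary 4, join $K_s$ to the complete $b$-partite graph with parts of size $m$. Theorem 3 applies when $s\ge(m-2)(b-1)$. The example above has $s=(m-2)(b-1)-1$. Smaller values of $s$ also fail, because adding a universal vertex preserves $\chi_\ell=\chi$. ∎
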